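# Numerical cohomology of arithmetic varieties of any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Price proved that the theta invariant of Euclidean lattices extends uniquely to an effaceable numerical δ-functor, and left the higher-dimensional arithmetic case open. We prove existence and uniqueness in every dimension, modulo an explicit curvature term which vanishes in Price's case. In higher dimension we show that this term is unavoidable and that its order is optimal. The resulting numbers satisfy Serre duality, Serre vanishing and asymptotic Riemann–Roch. As an application we prove strong arithmetic Morse inequalities in all degrees. Their degree-one case refines Yuan's arithmetic Siu inequality.

## 1. Introduction

### Previous results

For a finitely generated abelian group $\Gamma$ with a Euclidean norm on $\Gamma_{\mathbb R}$, put
$$\theta^0(\Gamma)=\log\sum_{x\in\Gamma}e^{-\pi\|x\|^2},\qquad \deg\Gamma=\log\frac{|\Gamma_{\rm tors}|}{\operatorname{covol}\Gamma},\qquad \theta^1=\theta^0-\deg .$$
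These are the invariants of van der Geer and Schoof [vdGS].

Given functions $T=(T^q)$ and a short exact sequence $S:0\to A\to B\to C\to0$, put
$$(e_{3q},e_{3q+1},e_{3q+2})=(T^q(A),T^q(B),T^q(C)),\qquad \Sigma_k^T(S)=\sum_{j\le k}(-1)^{k-j}e_j .$$
Price calls $T$ a *numerical δ-functor* if all $T^q$ and all $\Sigma_k^T$ are nonnegative. He calls it *effaceable* if, for each $A$ and $q\geq1$, one can choose $S$ with $T^q(B)$ arbitrarily small. His main theorem says that $(\theta^0,\theta^1,0,\dots)$ is the unique effaceable numerical δ-functor on lattices that extends $\theta^0$ [Pr, 2.7, 10.14, 11.5]. He notes that the higher-dimensional arithmetic case is open [Pr, 10.15].

Bost [Bo] and Bost–Charles [BC] extended theta invariants to infinite rank over arithmetic curves. Sugahara and Weng [SW] defined adelic cohomology groups in higher dimension. The closest numerical result I know is due to He [He]. He defines $h^0,h^1,h^2$ for Hermitian line bundles on arithmetic surfaces, and proves duality and a Riemann–Roch formula with an analytic torsion correction. I know of no earlier numerical exactness or uniqueness theorem beyond arithmetic curves. Of the algebraic Morse inequalities (see [An]), the degree-one consequence due to Siu has an arithmetic analogue, proved by Yuan [Yu].

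### Setting

Let $X$ be an integral scheme, projective and flat over $\mathbb Z$, with $X_{\mathbb Q}$ smooth of dimension $d$. Put $D=d+1$. Fix a conjugation-invariant Kähler metric on $X(\mathbb C)$; if $d=0$, use counting measure.

A *Hermitian sheaf* is a coherent sheaf $E$, locally free on $X_{\mathbb Q}$, with a smooth conjugation-invariant Hermitian metric. An exact sequence $S$ is *admissible* if $A$ and $C$ carry the induced and quotient metrics. Let $\kappa(E)=1+\sup\|\Theta_E\|$, where $\|\Theta_E\|$ is the operator norm of the curvature. For $d\ge1$ put
$$w(E)=\operatorname{rk}(E)\,\kappa(E)^d,\qquad w(S)=\operatorname{rk}(B)\max\{\kappa(A),\kappa(B),\kappa(C)\}^d .$$
For $d=0$ put $w=0$.

The quantity $w$ does not depend on the integral model or on constant rescaling of the metric. For powers $L^n$ of a line bundle it is $O(n^d)$, whereas arithmetic volumes are measured at scale $n^{d+1}$.

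Give $H^q(X,E)$ the $L^2$ norm of harmonic representatives. For $t>0$ define
$$h_t^q(E)=\theta^0\big(H^q(X,E),t^{-q}\|\cdot\|\big)+\theta^1\big(H^{q-1}(X,E),t^{1-q}\|\cdot\|\big)+\tau_t^q(E),\tag{1}$$
where
$$\tau_t^q(E)=\sum_\sigma\log^+(t/\sigma).$$
Here $\sigma$ runs, with multiplicity, over the nonzero singular values of $\bar\partial$ from $(0,q-1)$-forms to $(0,q)$-forms. The term $\tau$ plays the role of torsion at the infinite place. Finally put
$$h^q(E)=h^q_{\sqrt{\kappa(E)}}(E).$$
These numbers are nonnegative and vanish for $q>d+1$. Also $h^0(E)=\theta^0(H^0(X,E))$.

We say that a sequence $T=(T^q)_{q\ge0}$ of nonnegative functions is an *effaceable numerical δ-functor modulo $w$* if there is a constant $c$ with the following two properties.

- **Exactness.** $\Sigma_k^T(S)\ge-c\,w(S)$ for all admissible $S$ and all $k$.
- **Effaceability.** For all $A$, $q\ge1$ and $\varepsilon>0$, some admissible $S$ beginning with $A$ satisfies $w(S)\le c\,w(A)$ and $\Sigma^T_{3q}(S)\le c\,w(A)+\varepsilon$.

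For a long exact sequence of vector spaces, $\Sigma_{3q}$ is the rank of $H^q(A)\to H^q(B)$. So the second property is the numerical form of Grothendieck's effaceability.

### New results

**Theorem 1 (existence and uniqueness).**

(a) $h=(h^q)$ is an effaceable numerical δ-functor modulo $w$.

(b) If $T$ is another one and $T^0=h^0+O(w)$, then $T^q=h^q+O(w)$ for each $q$.

(c) Fix $t,\varepsilon>0$. Every Hermitian vector bundle $A$ begins an admissible sequence of vector bundles with $h_t^q(B)\le\varepsilon$ for all $q\ge1$.

The constants are uniform over all Hermitian sheaves on $X$. For $X=\operatorname{Spec}\mathbb Z$ we have $w=0$ and $h_t=h$, so (a) and (c) recover Price's theorem.

**Theorem 2 (optimality).** Let $d\ge1$. There are $c>0$ and admissible sequences $S_n:0\to\mathcal O_X\to P_n\to Q_n\to0$ of vector bundles of fixed ranks such that
$$h^0(Q_n)-h^0(P_n)+h^0(\mathcal O_X)\ \ge\ c\,w(S_n)\longrightarrow\infty .$$
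Thus any real-valued $T$ with $T^0=h^0$ has $\Sigma_3^T(S_n)\le T^1(\mathcal O_X)-c\,w(S_n)$. In particular, no numerical δ-functor in Price's exact sense extends $h^0$ on Hermitian vector bundles, and the error $O(w)$ cannot be replaced by $o(w)$.

Call a Hermitian line bundle *ample* if it is relatively ample, has positive curvature, and has a positive power generated by global sections of sup norm $<1$. Call $L$ *nef* if, for some ample $H$, all $kL+H$ with $k\geq1$ are ample. We often write tensor products of line bundles additively. Expressions such as $L^D$ and $L^{D-j}M^j$ denote arithmetic intersection numbers.

**Theorem 3.**

(a) If $X$ is Cohen–Macaulay and $E$ is locally free, then $h_1^q(E)=h_1^{D-q}(E^\vee\otimes\omega_{X/\mathbb Z})$. The metric on $\omega_{X/\mathbb Z}$ is specified in §4.

(b) If $L$ is ample and $q\ge1$, then $h_1^q(E\otimes L^{\otimes n})\to0$ for every Hermitian sheaf $E$.

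(c) For arbitrary Hermitian line bundles $G$ and $L$,
$$\sum_q(-1)^qh_1^q(G+nL)=\frac{L^D}{D!}n^D+O(n^d\log n).$$
The same holds with $h$ in place of $h_1$.

**Theorem 4 (arithmetic Morse inequalities).** Let $X$ be Cohen–Macaulay with $d\ge1$. Let $L,M$ be nef and let $G$ be any Hermitian line bundle. For $0\le q\le D$,
$$\sum_{j=0}^q(-1)^{q-j}h^j\big(G+n(L-M)\big)\le\frac{n^D}{D!}\sum_{j=0}^q(-1)^{q-j}\binom Dj L^{D-j}M^j+o(n^D).$$

Since $h^0-h^1\le\deg H^0$, the case $q=1$ refines Yuan's inequality on these varieties. (His line bundles are nef in our sense by [Zh].)

Truncating the spectrum is an idea familiar from Quillen metrics and from Demailly's Morse inequalities [De]. The determinant computation in §2 refines Milnor's multiplicativity of torsion. Lemma 7 uses Donaldson's colouring of peak sections [Do], and the last step of §5 adapts the induction of [An].

## 2. Exactness for Hilbert complexes

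Poisson summation gives $\theta^1(\Gamma)=\theta^0(\operatorname{Hom}(\Gamma,\mathbb Z))\ge0$. It also shows that translating a lattice cannot increase its Gaussian sum. The following standard facts result (see [Bo]).

- **(θ1)** If $\Gamma\to\Gamma'$ is an injective contraction, then $\theta^0(\Gamma)\le\theta^0(\Gamma')$. If it is a surjective contraction, then $\theta^1(\Gamma)\ge\theta^1(\Gamma')$.
- **(θ2)** With induced and quotient norms, $\deg$ is additive and $\theta^0(\Gamma)\le\theta^0(\Gamma')+\theta^0(\Gamma/\Gamma')$.
- **(θ3)** Distorting the norm by a factor at most $K$ changes $\theta^0$ and $\theta^1$ by at most $\operatorname{rk}(\Gamma)\log K$.

For (θ3), monotonicity reduces the claim to scalings. Under a scaling, $\theta^0$ and $\theta^1$ move in opposite directions, and their difference is $\deg$.

An *arithmetic complex* consists of:

- a bounded complex $(V,\partial)$ of real Hilbert spaces, with closed densely defined differentials, whose Laplacian $\Delta$ has compact resolvent;
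- finitely generated groups $H^q$, with identifications $H^q\otimes\mathbb R=H^q(V)$.

Formula (1) defines $h_t^q(V)$. Let $\nu(V,t)$ be the number of eigenvalues of $\Delta$ in $[0,t^2]$, counted over all degrees.

**Lemma 5.** If $g:V\to V'$ is an isomorphism of arithmetic complexes with $\|g\|,\|g^{-1}\|\le K$, then
$$|h_t^q(V)-h_t^q(V')|\le3\max\{\nu(V,t),\nu(V',t)\}\log K .$$

*Proof.* The norms on cohomology are quotient norms, so (θ3) controls the theta terms. By min–max on $V^{q-1}/\ker\partial$, the $j$-th nonzero singular values of the two complexes differ by a factor at most $K^2$. Only indices for which one of them is less than $t$ contribute to $\tau_t^q$. ∎

An *extension* is a triple of arithmetic complexes with $B=A\oplus C$ orthogonally and
$$\partial_B(a,c)=(\partial a+\beta c,\ \partial c),$$
where $\beta$ is bounded. We also require a long exact sequence of the groups $H^q$ whose realification is the cohomology sequence.

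**Proposition 6.** For every extension and every $k$,
$$\Sigma_k^{h_t}\ge-c\,\big(\nu(A,t)+\nu(B,t)+\nu(C,t)\big)\log(1+\|\beta\|/t),$$
where $c$ depends only on the range of degrees of the complexes.

*Proof.* Multiplying the norms in degree $q$ by $t^{-q}$, we may assume $t=1$.

**Step 1: if $B$ is finite-dimensional and $\|\partial_B\|\le1$, then $\Sigma_k\ge0$.**

For a linear map $f$ of Euclidean spaces, let $\lambda(f)$ be minus the logarithm of the product of its nonzero singular values. It is nonnegative on contractions. On isomorphisms it is additive under composition, and also over the graded pieces of a filtration and its image.

Write the long exact sequence as $f_j:G_j\to G_{j+1}$, with $G_{3q}=H^q(A)$. All $f_j$ are contractions, since the connecting maps are induced by $\beta$. Give $I_j=f_j(G_j)$ the norm induced from $G_{j+1}$, and put $J_j=\lambda(f_j)$. Then
$$\deg G_j=\deg I_{j-1}+\deg I_j-J_j,\qquad e_j=\theta^0(G_j)+\theta^1(G_{j-3})+\tau_j,$$
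where $(\tau_{3q},\tau_{3q+1},\tau_{3q+2})=(\tau^q(A),\tau^q(B),\tau^q(C))$. Telescoping gives
$$\Sigma_k=\big[\theta^0(G_k)-\theta^0(G_{k-1})+\theta^1(G_{k-2})+\deg I_{k-2}\big]+U_k,$$
where
$$U_k=\sum_{j\le k}(-1)^{k-j}(\tau_j-J_{j-2}).$$
By (θ1), the bracket is at least $\theta^0(G_k)-\theta^0(G_{k-1})+\theta^0(I_{k-2})$. This is nonnegative by (θ2) and (θ1). It remains to prove $U_k\ge0$.

For subspaces $P,Q\subset B^q$, put $\angle(P,Q)=\lambda(P\to B^q/Q)$. This is symmetric in $P$ and $Q$, being minus the sum of the logarithms of the sines of their nonzero principal angles. Let $Z^q$ and $Y^q$ be the cocycles and coboundaries of $B$, and put
$$x_q=\angle(A^q,Z^q),\qquad y_q=\angle(A^q,Y^q).$$

Filter the contracting isomorphism $\partial:B^q/Z^q\to Y^{q+1}$ by the subspaces $A^q+Z^q\subset\partial^{-1}(A^{q+1})$. Its three graded pieces are contractions:

| Graded piece | Value of $\lambda$ |
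|---|---|
| $(A^q+Z^q)/Z^q\to\partial A^q$ | $\tau^{q+1}(A)-x_q$ |
| $\partial^{-1}(A^{q+1})/(A^q+Z^q)\to(Y^{q+1}\cap A^{q+1})/\partial A^q$ | $J_{3q+2}$ |
| $B^q/\partial^{-1}(A^{q+1})\to Y^{q+1}/(Y^{q+1}\cap A^{q+1})$ | $\tau^{q+1}(C)-y_{q+1}$ |

Indeed, precomposing the first piece with the projection from $A^q$ gives $\partial_A$. The second is the connecting map, from its coimage to its image. Postcomposing the third with the projection to $C^{q+1}$ gives $\partial_C$ on its coimage. So the three values are nonnegative and sum to $\tau^{q+1}(B)$.

Now work in degree $q$, and let $p:B\to C$ be the projection. Put $Z_A=Z\cap A$ and
$$z_q=\lambda\big((Y+Z_A)/Z_A\to pY\big)\ge0 .$$
Filtering $Z/Z_A\to pZ$ by $(Y+Z_A)/Z_A$ gives $x_q=z_q+J_{3q+1}$. Factoring $Y/(Y\cap A)\to pY$ through $(Y+Z_A)/Z_A$ gives
$$y_q=\angle(Y,Z_A)+z_q=J_{3q}+z_q .$$
These identities imply
$$U_{3q}=\tau^q(A)-x_{q-1},\qquad U_{3q+1}=\tau^q(C)-y_q,\qquad U_{3q+2}=z_q,$$
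because both sides vanish for $k\ll0$ and satisfy $U_k+U_{k-1}=\tau_k-J_{k-2}$. All three expressions are nonnegative.

**Step 2: the general case.**

On $A$ and on $C$, let $\Pi$ be the spectral projection of $\Delta$ for $[0,1]$, and put $\eta=\partial^*\Delta^{-1}(1-\Pi)$. Then $\|\eta\|\le1$ and $\partial\eta+\eta\partial=1-\Pi$. Put
$$u=\eta_A\beta-\Pi_A\beta\eta_C .$$
This operator takes values in the domain of $\partial_A$, and $\|u\|\le2\|\beta\|$. Since $\partial\beta=-\beta\partial$,
$$\partial u-u\partial=\beta-\Pi_A\beta\Pi_C .$$
Hence $g(a,c)=(a+uc,c)$ is an isomorphism from $B$ to the extension $B'$ defined by $\Pi_A\beta\Pi_C$. It induces the identity on $A$ and $C$, and $\|g^{\pm1}\|\le1+2\|\beta\|$.

The complexes $(1-\Pi)A$ and $(1-\Pi)C$ split off orthogonally from $A,B',C$. They contribute nothing to $h_1$ or to $\nu(\cdot,1)$. What remains is an extension of dimension $\nu(A,1)+\nu(C,1)$ whose differential has norm at most $1+\|\beta\|$. After multiplying its norms in degree $q$ by $(1+\|\beta\|)^{-q}$, Step 1 applies. Lemma 5 bounds the effect of $g$ and of this rescaling by the stated error. ∎

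Up to the same error, Proposition 6 has two formal consequences. First, $\chi_t=\sum(-1)^qh_t^q$ is additive: take large $k$ of both parities. Second,
$$e_k\le e_{k-1}+e_{k+1},\tag{2}$$
because $e_{k-1}-e_k+e_{k+1}=\Sigma_{k+1}+\Sigma_{k-2}$.

## 3. Proofs of Theorems 1 and 2

Fix an embedding $X\subset\mathbb P^m_{\mathbb Z}$ with $m\geq1$, and give $\mathcal O(1)$ the Fubini–Study metric. In this section implied constants do not depend on the sheaves.

The conjugation-invariant $L^2$ Dolbeault complex of $E$, with the groups $H^q(X,E)$, is an arithmetic complex. By smooth orthogonal splitting, an admissible sequence gives an extension in which $\beta$ is the second fundamental form.

### Analytic estimates

First,
$$\nu(E,t)\lesssim\operatorname{rk}(E)\,(\kappa(E)+t^2)^d.\tag{3}$$
Indeed, the Weitzenböck formula gives $\Delta=\frac12\nabla^*\nabla+O(\kappa(E))$. By Kato's inequality [HSU], the heat trace of $\nabla^*\nabla$ on a Hermitian bundle is at most its rank times the scalar heat trace. Thus $\operatorname{tr}e^{-s\Delta}\lesssim\operatorname{rk}(E)e^{O(s\kappa(E))}s^{-d}$ for $s\le1$. Take $s=(\kappa(E)+t^2)^{-1}$.

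Second, by the Gauss–Codazzi equations, $\Theta_A$ and $\Theta_C$ differ from the diagonal blocks of $\Theta_B$ by $\beta\wedge\beta^*$ and $\beta^*\wedge\beta$, up to sign. Evaluating on pairs $(v,\bar v)$ gives
$$\|\beta\|^2\lesssim\kappa(A)+\kappa(B),\qquad\kappa(C)\lesssim\kappa(A)+\kappa(B).\tag{4}$$

Third, if $L$ has positive curvature, the Bochner–Kodaira–Nakano inequality gives $c_L>0$ such that
$$\Delta\ge c_Ln-O(\kappa(E))\quad\text{on $(0,q)$-forms with values in }E\otimes L^{\otimes n},\quad q\ge1.\tag{5}$$
The squares of all nonzero singular values of $\bar\partial$ are eigenvalues in positive degree, so they obey the same bound.

Finally, (θ3) and the definition of $\tau$ give $|h_t^q-h_{t'}^q|\le(d+1)\int_t^{t'}\nu(E,s)\,ds/s$ for $t\le t'$. For $d\ge1$, (3) then yields
$$|h_t^q(E)-h^q(E)|\lesssim\operatorname{rk}(E)t^{2d}\ \ \text{if }t^2\ge\kappa(E),\qquad |h_1^q(E)-h^q(E)|\lesssim w(E)\log\kappa(E).\tag{6}$$
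For $d=0$ we have $\beta=0$ and $\tau=0$, and $h_t$ does not depend on $t$. All the errors $O(w)$ below are then exactly zero.

### Exactness

Take $t^2=\max\{\kappa(A),\kappa(B),\kappa(C)\}$. Proposition 6, (3) and (4) give $\Sigma_k^{h_t}(S)\ge-O(w(S))$. By (6), the same holds for $h$.

### Sections with controlled curvature

**Lemma 7.** There is $N=N(m)$ with the following property. For each $n\ge1$ there is a tuple $u=(u_1,\dots,u_N)$ of rational forms of degree $n$ with $|u|\asymp1$ on $\mathbb P^m(\mathbb C)$, uniformly in $n$. The metric $|\cdot|/|u|$ on $\mathcal O(n)$ has curvature $O(n)$.

*Proof.* For a unit vector $x$, the form $\langle\cdot,x\rangle^n$ has norm $\cos^n\rho\le e^{-n\rho^2/2}$ at distance $\rho$ from $[x]$. This norm is at least $1/2$ for $\rho\le n^{-1/2}$.

Choose a maximal $n^{-1/2}$-separated set of points $[x]$. A ball of radius $r/\sqrt n$ contains $O((1+r)^{2m})$ of them. So the sum of the norms of the corresponding forms is uniformly bounded. Moreover, for a suitable $r=r(m)$, the points at distance at least $r/\sqrt n$ from a given point contribute at most $1/4$ there.

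Colour the set greedily with boundedly many colours, so that points of the same colour are more than $(r+1)/\sqrt n$ apart. Sum the forms of each colour. These sums are bounded, and at every point one of them has norm at least $1/4$. Take the real and imaginary parts of their coefficients, and approximate by rationals. This gives $u$.

In the standard affine chart centred at any point, $u$ is a holomorphic map to $\mathbb C^N$. It is bounded on the ball of radius $n^{-1/2}$, and $|u(0)|\gtrsim1$. Cauchy's estimate gives $|du(0)|^2\lesssim n$. Hence the curvature $\partial\bar\partial\log|u|^2$ is $O(n)$ at the centre. ∎

### Effaceability

Given $A$, use (5) to choose $n\asymp\kappa(A)$ such that $\Delta\gtrsim n$ in positive degrees for $A(n)$. The groups $H^q(X,A(n))$ with $q\ge1$ are then finite. Let $e\geq1$ kill them all.

Choose a large integer $R$ such that the coefficients of $Ru$ lie in $e\mathbb Z$. Give $A(n)^{\oplus N}$ its usual metric divided by $R|u|$. The map $Ru:A\to A(n)^{\oplus N}$ is isometric over $\mathbb C$, is zero on higher cohomology, and has $\mathbb Z$-torsion kernel.

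Let $r\geq1$ kill the $\mathbb Z$-torsion of $A$. That torsion injects into $A/rA$. The $k$-th powers of the coordinates embed $A/rA$ in $F=(A/rA)(k)^{\oplus(m+1)}$, which has no higher cohomology for large $k$. Put
$$B=A(n)^{\oplus N}\oplus F,\qquad C=B/A .$$
This gives an admissible sequence $S$. By Lemma 7 and (4), $w(S)\lesssim w(A)$.

Again take $t^2=\max\{\kappa(A),\kappa(B),\kappa(C)\}$, so that $t^2\lesssim n$. Up to the constant $R$, the metric of $B$ is a bounded distortion of the usual one. Its nonzero singular values are therefore $\gtrsim\sqrt n$, and (3) gives $\tau_t^q(B)\lesssim w(A)$. For large $R$ we also have $\theta^1(H^0(B))\le\varepsilon$.

For $j\ge1$, the finite group $H^j(B)$ injects into $H^j(C)$. Replace $H^j(B)$ by $0$ and $H^j(C)$ by $H^j(C)/H^j(B)$, for all $j\geq1$. The result is still an extension of arithmetic complexes. Both $h_t^j(B)$ and $h_t^j(C)$ drop by $\log|H^j(B)|$, so $\Sigma_{3q}$ is unchanged. Applying Proposition 6 to $\Sigma_{3q+1}$ of the new extension gives, for $q\ge1$,
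$$\Sigma^{h_t}_{3q}(S)\le\theta^1(H^{q-1}(B))+\tau_t^q(B)+O(w(A))\le\varepsilon+O(w(A)).$$
Together with (6), this completes the proof of Theorem 1(a).

### Uniqueness

We follow Price's induction. Suppose $T^j=h^j+O(w)$ for $j<q$. Given $A$, choose an effacing sequence $S$ for $T$ in degree $q$. All three of its terms have $w\lesssim w(A)$. Hence
$$T^q(A)\le\Sigma^T_{3q-1}(S)+O(w(A))+\varepsilon\le\Sigma^h_{3q-1}(S)+O(w(A))+\varepsilon\le h^q(A)+O(w(A))+\varepsilon .$$
The three steps use effaceability of $T$, the induction hypothesis, and exactness of $h$. Let $\varepsilon\to0$, and then exchange $T$ and $h$. This proves (b).

### Proofs of Theorem 1(c) and Theorem 2

Let $R$ clear the denominators of $u$. The tuple
$$s=(Ru_1,\dots,Ru_N,x_0^n,\dots,x_m^n)$$
has no common zero on $X$, and has $N'=N+m+1\ge d+2$ entries. Let $\mathcal L$ be $\mathcal O(n)$ with the metric $|\cdot|/|s|$. We obtain an admissible sequence of vector bundles
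$$S_n:\quad0\to\mathcal O_X\xrightarrow{\,s\,}P=\mathcal L^{\oplus N'}\to Q\to0.\tag{7}$$
As $R\to\infty$, $|s|/R\to|u|$ smoothly. So for $R$ large in terms of $n$, we have $\kappa(P),\kappa(Q)\lesssim n$, and the metric of $\mathcal L$ is within a bounded factor of $R^{-1}|\cdot|$.

For Theorem 1(c), tensor (7) with $A$. For large $n$, Serre vanishing and (5) show that $A\otimes P$ has no higher cohomology and has $\tau_t=0$. Then $\theta^1(H^0(A\otimes P))\to0$ as $R\to\infty$, which proves (c).

For Theorem 2, take $R$ so large that $\theta^1(H^0(P))\le1$. Let $p:H^0(P)\to H^0(Q)$ be the natural map, and give its image $I$ the induced norm. Then
$$h^0(Q)\ge\deg I=\deg H^0(P)-\deg H^0(\mathcal O_X)+\lambda(p).$$
Hence $\Sigma_2^h(S_n)\ge\lambda(p)-1$.

Let $(b_\mu)$ be an orthonormal basis of $H^0(X(\mathbb C),\mathcal L)$. Placing the $b_\mu$ in each coordinate gives an orthonormal basis for $P$. Since $\sum_i|s_i|_{\mathcal L}^2=1$,
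$$\operatorname{tr}(1-p^*p)=\sum_{\mu,i}\int|b_\mu|_{\mathcal L}^2\,|s_i|_{\mathcal L}^2=\dim H^0(X_{\mathbb Q},\mathcal O(n)).$$
The kernel of $p$ contributes $\dim H^0(X_{\mathbb Q},\mathcal O)$ to this trace. Using $-2\log\sigma\ge1-\sigma^2$ for the nonzero singular values, we get
$$2\lambda(p)\ge\dim H^0(X_{\mathbb Q},\mathcal O(n))-\dim H^0(X_{\mathbb Q},\mathcal O).$$
Thus $\Sigma_2^h(S_n)\gtrsim n^d\gtrsim w(S_n)$ for large $n$. Finally $w(S_n)\to\infty$, because exactness gives $\Sigma_2^h(S_n)\le h^1(\mathcal O_X)+O(w(S_n))$. ∎

## 4. Proof of Theorem 3

**(a)** Give $\omega_{X/\mathbb Z}$ the constant multiple of the Kähler-induced metric for which the Serre pairing is an isometric duality of $L^2$ spaces. Put $E'=E^\vee\otimes\omega_{X/\mathbb Z}$. Grothendieck duality gives exact sequences
$$0\to\operatorname{Ext}^1(H^{q+1}(E),\mathbb Z)\to H^{d-q}(E')\to\operatorname{Hom}(H^q(E),\mathbb Z)\to0,$$
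whose last map is isometric over $\mathbb R$. Therefore
$$\theta^0(H^{D-q}(E'))=\log|H^q(E)_{\rm tors}|+\theta^1(H^{q-1}(E)),$$
$$\theta^1(H^{d-q}(E'))=\theta^0(H^q(E))-\log|H^q(E)_{\rm tors}|.$$
The two $\bar\partial$ operators are transposes up to sign, so $\tau_1^{D-q}(E')=\tau_1^q(E)$. Adding these three identities proves (a).

**(b)** The group $\bigoplus_{n\ge0}H^0(E\otimes L^{\otimes n})$ is a finite module over the polynomial ring on the small sections that generate a power of $L$. So for some $c>0$,
$$H^0(E\otimes L^{\otimes n})\text{ is generated by sections of sup norm }O(e^{-cn}).\tag{8}$$
The dual lattice thus has first minimum $\rho\gtrsim e^{cn}$ and rank $r=O(n^d)$. By packing, its nonzero vectors contribute at most $\sum_{j\ge1}(2j+3)^re^{-\pi j^2\rho^2}$ to the Gaussian sum. This tends to $0$, so $\theta^1(H^0)\to0$. All other terms of $h_1^q$ with $q\geq1$ vanish for large $n$, by Serre vanishing and (5).

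**(c)** We use the arithmetic Hilbert–Samuel theorem [GS, Theorem 8]. It says that, for relatively ample $L'$ with positive curvature,
$$\deg H^0(X,G+nL')=\frac{L'^D}{D!}n^D+O(n^d\log n).$$
For large $n$ the left side equals $\chi_1(G+nL')$, by Serre vanishing and (5).

Choose $k\geq1$ such that $L+k\mathcal O(1)$ is relatively ample and positively curved. Put $F=G+nL$, and take (7) with $kn$ in place of $n$. Tensor the admissible sequences
$$0\to\Lambda^{j-1}Q\to\Lambda^jP\to\Lambda^jQ\to0$$
with $F$. Proposition 6, (3) and (4) give $\sum_j(-1)^j\chi_1(F\otimes\Lambda^jP)=O(n^d\log n)$.

Dividing the metric of a bundle $E$ by a constant $\rho$ adds $\chi(E_{\mathbb Q})\log\rho$ to $\chi_1(E)$. With Lemma 5, we obtain
$$\sum_{j=0}^{N'}(-1)^j\binom{N'}j\Big[\chi_1(F(jkn))+j\,\chi(F(jkn)_{\mathbb Q})\log R\Big]=O(n^d\log n).$$
This alternating sum annihilates polynomials in $j$ of degree at most $D$, since $D<N'$. So the terms with $\log R$ cancel. For $j\ge1$, Hilbert–Samuel gives
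$$\chi_1(F(jkn))=\frac{(L+jk\mathcal O(1))^D}{D!}n^D+O(n^d\log n).$$
The main term is again such a polynomial in $j$. Hence the formula also holds for $j=0$. By (6), we may replace $h_1$ by $h$. ∎

## 5. Proof of Theorem 4

Sums of ample bundles are ample, and ampleness survives a small constant rescaling of the metric. By (8), if $L$ is ample and $F$ is any Hermitian line bundle, then $aL+F$ is ample for large $a$.

**Lemma 8.** Let $M$ be ample and $\varepsilon>0$. For some $m\geq1$ there are $s_1,\dots,s_{d+2}\in H^0(X,mM)$ with no common zero on $X$ such that
$$e^{-\varepsilon m}\le\max_i|s_i|\le1\quad\text{on }X(\mathbb C).$$

*Proof.* We may assume that $\varepsilon$ is smaller than the constant in (8).

*An embedding.* By the theorem of Bouche and Tian [Bou, Ti], an orthonormal basis $(b_\mu)$ of $H^0(X,rM)_{\mathbb R}$ satisfies $\sum|b_\mu|^2\asymp r^d$ for large $r$. Multiply this basis by $e^{-\varepsilon r/2}$ and round it to the lattice, using (8). Then append generators of $H^0(X,rM)$ of norm $<1$. For a fixed large $r$ we get sections $z_0,\dots,z_l$ which embed $X$ in $\mathbb P^l_{\mathbb Z}$ and satisfy
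$$e^{-\varepsilon r}\le|z|:=\max_j|z_j|<1 .$$

*The infinite place.* Let $k$ be large. The image of $X(\mathbb C)$ under $z^k=(z_0^k,\dots,z_l^k)$ has dimension $d$ and degree $O(k^d)$. Its Chow form $\Phi$ is a nonzero polynomial of degree $g=O(k^d)$ in a $(d+1)\times(l+1)$ matrix $\alpha$. It vanishes exactly when $\alpha z^k$ has a zero on $X(\mathbb C)$.

Choose $\alpha$ maximizing $|\Phi|$ among real matrices with entries in $[-1,1]$. Markov's inequality gives $|\partial^I\Phi(\alpha)|\le g^{2|I|}|\Phi(\alpha)|$ for all multi-indices $I$. By Taylor's formula, the distance from $\alpha$ to the complex zero set of $\Phi$ is $\gtrsim g^{-2}$. For any vector $v\neq0$, a matrix at distance $|\alpha v|/|v|$ from $\alpha$ kills $v$. Hence $|\alpha z^k|\gtrsim k^{-2d}|z|^k$.

Round $k^{2d+l+1}\alpha$ to an integer matrix, and let $f_1,\dots,f_{d+1}$ be the resulting forms of degree $k$ in $z$. There are at most $(k+1)^l$ monomials of degree $k$. So for large $k$, if each $s_i$ is $f_i$ plus *any* sum of distinct monomials of degree $k$, then
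$$|z|^k\le\max_{i\le d+1}|s_i|\le1.\tag{9}$$

*The finite places.* We choose these sums successively, so that $V(s_1,\dots,s_j)$ has pure codimension $j$ or is empty. Suppose this has been done for some $j\le d$.

For an integral closed subscheme $Z$ of dimension $p\ge1$, let $\operatorname{ht}(Z)=M^p\cdot Z$. If $s$ is a section of $krM$ with $|s|\leq1$ and $s|_Z\neq0$, the height formula [BGS, §3.2] gives
$$\operatorname{ht}(\operatorname{div}s|_Z)=kr\operatorname{ht}(Z)+\int_{Z(\mathbb C)}\log|s|\,c_1(M)^{p-1}\le kr\operatorname{ht}(Z).$$
These heights have a positive lower bound. For vertical $Z$ the height is at least $\log2$. For horizontal $Z$, choose $c>0$ so that $M$ remains ample when its metric is multiplied by $e^c$. Heights for ample bundles are nonnegative, so $\operatorname{ht}(Z)\ge c\,p\deg Z_{\mathbb Q}\ge c$. It follows that $V(s_1,\dots,s_j)$ has $O(k^d)$ components $Z$.

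Choose the monomials added to $f_{j+1}$ independently, each with probability $1/2$. If $Z$ is a horizontal curve, then $j=d$, and $s_{j+1}|_Z\ne0$ by (9). Otherwise some ratio $z_a/z_b$ is transcendental over the prime field in the function field of $Z$. The $k+1$ monomials $z_a^iz_b^{k-i}$ are then linearly independent on $Z$, so $s_{j+1}|_Z=0$ with probability at most $2^{-k-1}$. For large $k$, some choice works for all components.

Now $V(s_1,\dots,s_{d+1})$ is a finite set of closed points. Choose an integral form in $z$ of positive degree that vanishes at none of them. Take a high power of it, and reduce the coefficients modulo the product of the residue characteristics of these points. Since $\sup|z|<1$, this gives a section $s_{d+2}$ of norm at most $1$ vanishing at none of the points. Finally, raise the $s_i$ to powers so that they have a common degree. ∎

### Koszul complexes

It suffices to prove Theorem 4 for ample $L$ and $M$. Indeed, in the nef case write $k(L-M)=(kL+H)-(kM+H)$. Apply the ample case with the twists $G+r(L-M)$, $0\le r<k$, and let $k\to\infty$. By (6), we may also work with $h_1$ instead of $h$.

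Fix $a\geq D$ such that $aL-jM$ is ample for $0\le j\le D$. Fix $b\ge a$ such that $jM-aL$ is ample for $j\ge b$. Fix $\varepsilon>0$, take the sections of Lemma 8, and let $n\to\infty$ through multiples of $m$. Call a quantity *negligible* if it is $O(\varepsilon n^D)$ for large $n$, with a constant independent of $\varepsilon$ and $G$.

Put $F_j=G+n(aL-jM)$. For $0\le k\le D+1$, let $K_k(j)$ be the Koszul complex of $s_1^{n/m},\dots,s_k^{n/m}$ whose term in degree $-l$ is $F_{j+l}^{\oplus\binom kl}$. We only use $0\le j\le b+D$.

The total Dolbeault complex of $K_k(j)$, with its hypercohomology groups, is an arithmetic complex. The Koszul differential has norm bounded in terms of $d$. So $\partial+\partial^*$ is a bounded perturbation of the Dolbeault–Dirac operators of the terms. Min–max and (3) give $\nu(K_k(j),1)=O(n^d)$. For large $n$ the constant is independent of $\varepsilon$ and $G$.

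There are extensions
$$0\to K_k(j)\to K_{k+1}(j)\to K_k(j+1)[1]\to0\tag{10}$$
with $\|\beta\|\le1$. Proposition 6 applies to them with error $O(n^d)$.

**Step 1: all $h_1^i(K_{D+1}(j))$ are negligible.**

The sections have no common zero on $X$, so the hypercohomology vanishes. Only $\tau$ remains.

Write $s=(s_i^{n/m})$. Exterior multiplication $\gamma$ by $s^*/|s|^2$ is a smooth contracting homotopy for the Koszul differential, and $\|\gamma\|\le e^{\varepsilon n}$. For the total differential we have
$$\partial\gamma+\gamma\partial=1+\xi,\qquad \xi=[\bar\partial,\gamma].$$
The operator $\xi$ raises form degree, so $\xi^{d+1}=0$. It commutes with $\partial$. Since $|\nabla s|=O_\varepsilon(n)$, its norm is $O_\varepsilon(ne^{2\varepsilon n})$.

So $\gamma(1+\xi)^{-1}$ contracts the total complex, and has norm at most $e^{(2d+2)\varepsilon n}$ for large $n$. Every nonzero singular value is therefore at least $e^{-(2d+2)\varepsilon n}$. Only $O(n^d)$ of them are below $1$, so $\tau$ is negligible.

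**Step 2: for $k\le D$ and $i\ne0$, $h_1^i(K_k(0))$ is negligible.**

Applying (2) to (10) gives, up to $O(n^d)$,
$$h_1^i(K_{k+1}(j))\le h_1^i(K_k(j))+h_1^{i+1}(K_k(j+1)),\tag{11}$$
$$h_1^i(K_k(j))\le h_1^i(K_k(j+1))+h_1^i(K_{k+1}(j)).\tag{12}$$
Iterating (11) gives
$$h_1^i(K_k(j))\le\sum_l\binom kl h_1^{i+l}(F_{j+l})+O(n^d).$$
For $j=0$ and $i>0$, this is negligible by Theorem 3(b). For $j=b$ and $i<0$, it is negligible by Theorem 3(a) and (b), since $i+l<D$.

Now fix $i<0$. Use (12) and descending induction on $k$ and $j$, starting from $k=D+1$ (Step 1) and $j=b$. This shows that $h_1^i(K_k(j))$ is negligible for all $0\le j\le b$, which completes Step 2.

By additivity of $\chi_1$ and Theorem 3(c), it follows that, up to negligible terms,
$$h_1^0(K_k(0))=\frac{n^D}{D!}\,c_k(a),\qquad c_k(a)=\sum_l(-1)^l\binom kl(aL-lM)^D .$$
As $a\to\infty$,
$$c_k(a)=k!\binom Dk a^{D-k}L^{D-k}M^k+O(a^{D-k-1}).\tag{13}$$

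**Step 3: the Morse sums.**

Put $\mu_q=\sum_{i\le q}(-1)^{q-i}h_1^i$. For every integer $q$, the bound on $\Sigma_{3q}$ for (10) reads
$$\mu_q(K_k(j+1))\le\mu_q(K_k(j))+\mu_{q-1}(K_{k+1}(j))+O(n^d).$$
Iterate this $a$ times, starting from $K_0(a)=G+an(L-M)$. Terms with $k=D+1$ are negligible by Step 1. Using Step 2, for $0\le q\le D$ and up to negligible terms,
$$\mu_q\big(G+an(L-M)\big)\le\sum_{k=0}^D\binom ak\mu_{q-k}(K_k(0))=\frac{n^D}{D!}\sum_{k=0}^q(-1)^{q-k}\binom ak c_k(a).$$
Apply this with $G+r(L-M)$ in place of $G$, for $0\le r<am$, to cover all exponents. Letting $\varepsilon\to0$ then gives
$$\limsup_{n\to\infty}\frac{\mu_q(G+n(L-M))}{n^D/D!}\le a^{-D}\sum_{k=0}^q(-1)^{q-k}\binom ak c_k(a).$$
By (13), as $a\to\infty$ the right side tends to $\sum_{k=0}^q(-1)^{q-k}\binom DkL^{D-k}M^k$. This proves Theorem 4. ∎
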